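\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\V}{\bm{V}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\DIV}{\nabla\!\cdot}
\newcommand{\fext}{\bm{f}_{\mathrm{ext}}}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\GW}{\Gamma_{\mathrm{W}}}
\newcommand{\GF}{\Gamma_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbA}{\mathbb{A}}

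\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Global well-posedness of unsaturated poroelasticity\\ at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unsaturated poroelasticity, the non-linear coupling of Richards' equation with quasi-static linear elasticity, in two and three space dimensions. The published theory provides weak solutions if the skeleton is stiff and the saturation is assumed to stay away from zero. We prove that the problem is globally well-posed without either assumption. There is exactly one weak solution, its pressure is H\"older continuous, its saturation has a positive lower bound on every finite time interval, and it depends Lipschitz continuously on the data. The result covers large data, discontinuous permeabilities, incompressible constituents and the degenerate van Genuchten--Mualem laws. The boundary may consist of rigid walls with slip and of elastically supported or free surfaces with arbitrarily small surface tension. Some restriction of this kind is necessary: we construct a solution that dries out in finite time at a point where a clamped and a loaded boundary part meet.
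\end{abstract}

\section{Introduction}

Soils above the water table swell when wetted and shrink when drained, and their deformation in turn drives the pore water. This interaction governs the settlement of foundations, the response of embankments to rainfall and the drying of building materials. For saturated media it is described by Biot's consolidation model~\cite{Biot}. If the pores also contain air at atmospheric pressure, the linear flow equation is replaced by Richards' equation, and both coupling terms become non-linear~\cite{LS,Coussy}. The resulting system is called \textit{unsaturated poroelasticity}. It degenerates as the saturation tends to zero, and the coupling destroys the comparison principle for the pressure.

The two building blocks are well understood. Biot's model is well-posed~\cite{Showalter}, and so is Richards' equation in a rigid medium~\cite{AL,Otto}. For non-linear saturated models, weak solutions have been constructed, e.g., in~\cite{BW,DM}; the uniqueness result in~\cite{BW} is conditional on additional regularity.

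For partially saturated media, the theory has so far been an existence theory. Showalter and Su~\cite{SS} treat a model whose coupling is linear after the Kirchhoff transformation. The work closest to ours, and our starting point, is that of Both, Pop and Yotov~\cite{BPY}. They obtain weak solutions for the non-linear coupling under three non-degeneracy conditions. For the standard constitutive laws, these conditions hold only above a minimal saturation, which is postulated, and only if the skeleton is stiff enough in relation to it. For two active phases, Bonaldi et al.~\cite{BBDM} obtain weak solutions provided the porosity stays positive, and Both and Canc\`es~\cite{BC} do so under a weak coupling condition. To our knowledge, no uniqueness theorem, no global regularity theorem and no proof of a minimal saturation is available for any of the non-linearly coupled models in~\cite{BPY,BBDM,BC}.

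In this paper, we prove all three for the model of~\cite{BPY} with the equivalent pore pressure, together with existence and Lipschitz stability (Theorem~\ref{thm:main}). There is no restriction on the stiffness, the size of the data or the final time. Uniqueness holds in a class of weak solutions that are a priori allowed to be unbounded and to have dry regions.

The proof rests on two observations. First, the volumetric strain equals a multiple of the pore pressure plus a remainder which has one more spatial derivative, up to the boundary. In the interior this is classical for the linear model~\cite{RC}, and it parallels the effective viscous flux of compressible flow~\cite{Hoff}. Second, after division by the saturation, the mass balance becomes a scalar parabolic equation for a new unknown, and the time derivative of the remainder disappears from it. This unknown is the analogue of the entropy in non-linear thermoelasticity, cf.~\cite{CMT}. Together, the two observations make De Giorgi's method applicable in spite of the degeneracy and the non-local coupling.

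Our mechanical boundary conditions differ from those of~\cite{BPY}. We consider smooth domains bounded by rigid walls with slip and by surfaces with surface tension, both with arbitrary elastic supports. Mixed clamped and traction conditions arise formally when the supports become rigid and the surface tension vanishes. In that limit the theorem is false: the medium can dry out in finite time at a junction of the two boundary parts (Theorem~\ref{thm:dry}). For the mixed conditions in the plane, we show instead that the non-degenerate solutions of~\cite{BPY} are unique (Theorem~\ref{thm:plane}). We do not settle global regularity for a smooth boundary that is entirely clamped, or entirely free of surface tension. As in~\cite{BPY}, the elastic moduli are constant and the essential condition for the pressure is homogeneous. Gravity is included whenever the relative permeability is a $C^1$ function of the pressure.

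Section~\ref{sec:model} introduces the model, and Section~\ref{sec:main} states the results and outlines the six steps of the main proof. These steps occupy Sections~\ref{sec:1}--\ref{sec:6}. Section~\ref{sec:mixed} treats mixed boundary conditions. The appendices verify the assumptions for the van Genuchten--Mualem laws and collect the classical results we use.

\section{Mathematical model}\label{sec:model}

\subsection{The displacement-pressure formulation}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded, connected domain with $C^\infty$ boundary $\Gamma$. The outer normal $\bn$ is extended smoothly to $\bar\Omega$. On $Q_T:=\Omega\times(0,T)$ we seek a displacement $\bu$ and a fluid pressure $p$ such that
\begin{align}
 -\DIV\bsig=\bff,\qquad \bsig:=\bsig_{\mathrm e}(\bu)-\alpha\Pi(p)\I,\qquad \bsig_{\mathrm e}(\bu)&:=2\mu\beps(\bu)+\lambda\DIV\bu\,\I,\label{eq:mech}\\
 \partial_t b(p)+\alpha s(p)\,\partial_t\DIV\bu-\DIV\big(\kappa\,k(p)(\nabla p-\bg)\big)&=h_+-s(p)h_-.\label{eq:flow}
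\end{align}
Here $s$ is the saturation, $k$ the relative permeability as a function of pressure, $\kappa$ the absolute permeability and $\bg$ the specific weight of the fluid. The constants $\mu,\lambda$ are the Lam\'e parameters and $\alpha$ is the Biot coefficient. The source consists of an injection $h_+\ge0$ and an extraction proportional to the available fluid. The equivalent pore pressure~\cite{Coussy} and the storage function~\cite{LS,BPY} are
\[
 \Pi(p):=\int_0^p s,\qquad b(p):=\phi_0s(p)+c_{\mathrm w}\phi_0\Pi(p)+\frac1N\int_0^ps^2,
\]
with reference porosity $\phi_0$, fluid compressibility $c_{\mathrm w}$ and Biot modulus $N$.

For the flow, we prescribe a drained part $\GD\subset\Gamma$, an inflow $w\ge0$ and an initial pressure:
\begin{equation}\label{eq:bcflow}
 p=0\ \text{ on }\GD,\qquad \kappa k(p)(\nabla p-\bg)\cdot\bn=w\ \text{ on }\Gamma\setminus\GD,\qquad p(0)=p_0.
\end{equation}
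For the mechanics, each connected component of $\Gamma$ belongs either to the wall $\GW$ or to the movable surface $\GF$; one of the two may be empty. With $u_n:=\bu\cdot\bn$, we impose
\begin{equation}\label{eq:bcmech}
 \begin{aligned}
 u_n=0,\qquad(\bsig\bn+\gamma\bu-\bsig_{\mathrm N})_{\mathrm{tan}}&=\bm0&&\text{on }\GW,\\
 \bsig\bn+\gamma\bu-\varsigma(\Delta_\Gamma u_n)\bn&=\bsig_{\mathrm N}&&\text{on }\GF.
 \end{aligned}
\end{equation}
The matrix field $\gamma\ge0$ is the stiffness of the supports. It may vanish on some regions and be as large as desired on others. The constant $\varsigma>0$ is a surface tension, cf.~\cite{GM}, and $\bsig_{\mathrm N}$ is the applied traction. The initial displacement is determined by $p_0$ and~\eqref{eq:mech}.

\subsection{The Kirchhoff transformation and auxiliary functions}

The Kirchhoff pressure $\chi(p):=\int_0^pk$ maps $\R$ onto an open interval $J$. A hat marks a constitutive function regarded as a function of $\chi\in J$; for instance, $\hat s=s\circ\chi^{-1}$. We also set
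\[
 a_0:=\frac{\alpha^2}{\lambda+2\mu},\qquad c_0:=c_{\mathrm w}\phi_0+\frac1N,\qquad B(p):=b(p)+a_0\int_0^ps^2,\qquad D:=\frac{k}{B'},
\]
\[
 G(p):=\int_0^p\frac{B'}{s}=\phi_0\log s(p)+c_{\mathrm w}\phi_0\,p+\Big(\frac1N+a_0\Big)\Pi(p).
\]
The function $D$ is the hydraulic diffusivity of the deformable medium.

\section{Main result -- well-posedness of the unsaturated poroelasticity model}\label{sec:main}

\subsection{Notion of a weak solution}

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|:=\|\cdot\|_2$, and $\ip\cdot\cdot$ for the $L^2(\Omega)$ product and for duality pairings. Let
\begin{align*}
 Q&:=\{q\in H^1(\Omega):q=0\text{ on }\GD\},\qquad
 \V:=\{\bv\in H^1(\Omega)^d:v_n=0\text{ on }\GW,\ v_n\in H^1(\GF)\},\\
 a(\bu,\bv)&:=\ip{\bsig_{\mathrm e}(\bu)}{\beps(\bv)}+\int_\Gamma\gamma\bu\cdot\bv+\varsigma\int_{\GF}\nabla_\Gamma u_n\cdot\nabla_\Gamma v_n,
\end{align*}
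and $\ip\fext\bv:=\ip\bff\bv+\int_\Gamma\bsig_{\mathrm N}\cdot\bv$. The operator $L:Q\to Q^\star$ is given by $\ip{L\psi}q:=\ip{\kappa\nabla\psi}{\nabla q}$. The space $\mathcal D(L):=\{\psi\in Q:L\psi\in L^2(\Omega)\}$ carries the norm $\|L\psi\|$.

\begin{definition}[Weak solution]\label{def:weak}
A weak solution of~\eqref{eq:mech}--\eqref{eq:bcmech} consists of $\bu\in H^1(0,T;\V)$ and a measurable function $p:Q_T\to[-\infty,\infty)$ such that:
\begin{itemize}
\item[$\mathrm{(W1)}$] $\chi(p)\in L^2(0,T;Q)$ and $\Pi(p)\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;L^4(\Omega))$.
\item[$\mathrm{(W2)}$] $\Pi(p)=\Pi(p_0)$ at $t=0$.
\item[$\mathrm{(W3)}$] For a.e.\ $t$ and all $(\bv,q)\in\V\times Q$,
\begin{align}
 a(\bu,\bv)-\alpha\ip{\Pi}{\DIV\bv}&=\ip\fext\bv,\label{eq:wu}\\
 \ip{\partial_tb+\alpha s\,\partial_t\DIV\bu}q+\ip{\kappa(\nabla\chi-k\bg)}{\nabla q}&=\ip{h_+-sh_-}q+\int_\Gamma wq.\label{eq:wp}
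\end{align}
\end{itemize}
\end{definition}

Here and below we often omit the argument $p$. On the dry set $\{p=-\infty\}$, constitutive functions take their limit values. By~\eqref{eq:basic} below, (W1) implies $\partial_tb\in L^2(Q_T)$. The solutions constructed in~\cite{BPY} have the regularity (W1).

\subsection{Assumptions on the model and the data}

For the constitutive laws we require:
\begin{itemize}
\item[(A1)] $s\in C^1(\R)$ and $k\in C(\R)$ take values in $(0,1]$ and equal $1$ on $[0,\infty)$, and $0\le s'\le Cs$. If $\bg\neq\bm0$, then $k\in C^1(\R)$.
\item[(A2)] $D$ is bounded from above, and $D(p)\le CD(p')$ whenever $|G(p)-G(p')|\le1$.
\end{itemize}
No positive lower bound for $s$, $k$ or $D$ is assumed. Changing $a_0>0$ changes $G'$ and $D$ by bounded factors, so (A2) does not restrict the stiffness. Both assumptions are verified for the van Genuchten--Mualem laws in Appendix~\ref{app:laws}. For the parameters and the geometry we require:
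\begin{itemize}
\item[(A3)] $\mu,\alpha,\phi_0,\varsigma>0$, $\lambda,c_{\mathrm w}\ge0$, $N\in(0,\infty]$ and $\bg\in\R^d$ are constant. If $\GF=\emptyset$, then $c_0>0$.
\item[(A4)] $\gamma\in C^\infty(\Gamma)^{d\times d}$ is symmetric and positive semidefinite, and $a(\bv,\bv)>0$ for every rigid motion $\bv\in\V\setminus\{\bm0\}$.
\item[(A5)] $\kappa\in L^\infty(\Omega)^{d\times d}$ is symmetric and uniformly positive definite. The set $\GD$ is closed and non-empty, and $\mathcal H^{d-1}(\GD\cap B_r(x))\ge cr^{d-1}$ for $x\in\GD$ and $r\le1$.
\end{itemize}
By Korn's inequality, (A4) makes $a$ coercive on $\V$. For the data we require:
\begin{itemize}
\item[(A6)] $\bff\in L^\infty(0,T;L^4(\Omega)^d)$, $\bsig_{\mathrm N}\in L^\infty(0,T;W^{3/4,4}(\Gamma)^d)$ and $\fext\in W^{1,\infty}(0,T;\V^\star)$. The functions $h_+\in L^\infty(0,T;L^2(\Omega))$, $h_-\in L^\infty(Q_T)$ and $w\in L^\infty(\Gamma\times(0,T))\cap W^{1,\infty}(0,T;L^2(\Gamma))$ are non-negative.
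\item[(A7)] $p_0\in Q\cap L^\infty(\Omega)$, and the functional $q\mapsto\ip{\kappa k(p_0)(\nabla p_0-\bg)}{\nabla q}-\int_\Gamma w(0)q$ on $Q$ is represented by a function in $L^2(\Omega)$.
\end{itemize}
Let $C_0$ bound all norms in (A6)--(A7). Unless stated otherwise, constants $c,C>0$ and H\"older exponents $\beta\in(0,1)$ depend only on $\Omega$, $T$, $C_0$ and the quantities in (A1)--(A5). They may change from line to line.

By (A1), $G'=B'/s$ is bounded, and $k/s=DG'$. Hence
\begin{equation}\label{eq:basic}
 G'+\frac ks+\frac{ks'}{s^2}\le C,\qquad |G|\ge a_0|\Pi|,\qquad b,\ B,\ s,\ \chi\text{ are Lipschitz functions of }\Pi.
\end{equation}
Moreover, $G$ is an increasing bijection of $\R$, because $\log s$ or $\Pi$ is unbounded from below.

\subsection{Well-posedness and its limits}

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $d\in\{2,3\}$ and $T>0$, and assume $\mathrm{(A1)}$--$\mathrm{(A7)}$.
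\begin{itemize}
\item[$\mathrm{(i)}$] Problem~\eqref{eq:mech}--\eqref{eq:bcmech} has exactly one weak solution.
\item[$\mathrm{(ii)}$] It satisfies $\|p\|_{C^\beta(\bar Q_T)}\le C$. In particular, $s(p)\ge s(-C)>0$ on $\bar Q_T$. For every $r<\infty$,
\[
 \|\partial_tp\|_{L^r(0,T;L^2(\Omega))}+\|\partial_t\bu\|_{L^r(0,T;\V)}\le C_r.
\]
\item[$\mathrm{(iii)}$] Let $\delta$ denote differences between two sets of data bounded by $C_0$, and between their solutions. Then
\begin{align*}
 \|\delta p\|_{L^2(Q_T)}+\|\delta\bu\|_{L^2(0,T;\V)}\le C\Big(&\|\delta p_0\|+\|\delta h_+\|_{L^2(Q_T)}+\|\delta h_-\|_{L^2(Q_T)}\\
 &+\|\delta w\|_{L^2(\Gamma\times(0,T))}+\|\delta\fext\|_{H^1(0,T;\V^\star)}\Big).
\end{align*}
\end{itemize}
\end{theorem}

The next two results concern the \textit{mixed conditions} of~\cite{BPY}: $\bu=\bm0$ on a part $\Gamma^{\mathrm m}_{\mathrm D}\subset\Gamma$ of positive measure, and $\bsig\bn=\bsig_{\mathrm N}$ on the rest. In this case $\V$ consists of the $H^1$ fields vanishing on $\Gamma^{\mathrm m}_{\mathrm D}$, and $a$ has no boundary terms.

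\begin{theorem}[Dry-out under mixed conditions]\label{thm:dry}
Let $d=2$, $T=1$, $\kappa=\I$, $\bg=\bm0$, $c_0=0$ and $\mu,\alpha,\phi_0>0$. Let $s,k$ be the van Genuchten--Mualem laws~\eqref{eq:vg} with $n_{\mathrm{vG}}=4$. If $\lambda/\mu$ is sufficiently large, there are a smooth domain and data satisfying $\mathrm{(A5)}$--$\mathrm{(A7)}$ for which the problem with mixed conditions has a weak solution with
\[
 p\in C(\bar\Omega\times[0,T)),\qquad \min_{\bar\Omega}s(p(t))\to0\quad\text{as }t\uparrow T.
\]
\end{theorem}

In~\cite{BPY}, the laws $\hat b,\hat s,\hat\Pi$ are given on all of $\R$, with $0<\hat s\le1$, and $\bg=\bm0$. The load is $\fext\in H^1(0,T;\V^\star)$, and the right-hand side of~\eqref{eq:wp} is a given functional. A weak solution is a pair $(\bu,\chi)\in L^2(0,T;\V\times Q)$ with $\partial_t\DIV\bu\in L^2(Q_T)$ and $\partial_t\hat b(\chi)\in L^2(0,T;Q^\star)$, which satisfies~\eqref{eq:wu}--\eqref{eq:wp} and has prescribed initial values of $\DIV\bu$ and $\hat b(\chi)$.

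\begin{theorem}[Uniqueness under mixed conditions in the plane]\label{thm:plane}
In the setting just described, let $\Omega\subset\R^2$ be a Lipschitz domain, $\alpha>0$, and let the divergence map $\V$ onto $L^2(\Omega)$. Let $\hat b,\hat s,\hat\Pi$ be Lipschitz continuous and satisfy conditions $\mathrm{(ND2)}$--$\mathrm{(ND3)}$ of~\cite{BPY}, that is,
\begin{equation}\label{eq:nd}
 C^{-1}\le\hat\Pi'\le C,\qquad \alpha^2(\hat s-\hat\Pi')^2\le4(1-c_\star)K_{\mathrm{dr}}\,\hat b',
\end{equation}
with $K_{\mathrm{dr}}=\mu+\lambda$ and some $c_\star\in(0,1)$. Then there is at most one weak solution.
\end{theorem}

The proof of Theorem~\ref{thm:main} has six steps. The estimates of Steps 2--4 are proved for an arbitrary weak solution. They therefore serve both uniqueness and existence.

\paragraph{Step 1: Splitting of the volumetric strain.}
We show that $\alpha\DIV\bu=a_0\Pi+H$, where $H$ has one more spatial derivative than $\Pi$. This is the only step in which~\eqref{eq:bcmech} is used.

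\paragraph{Step 2: Bounds for the pressure.}
The two time derivatives in~\eqref{eq:flow} add up to $s\,\partial_tz$, where $z:=G(p)+H$. We derive level set inequalities for $z$ which involve $\nabla H$ but not $\partial_tH$. A test function weighted by $1/D$ compensates for the degeneracy, and $p$ is bounded from both sides.

\paragraph{Step 3: H\"older continuity.}
The function $z$ now solves a uniformly parabolic equation with quadratic growth in the gradient. Its trace on $\GD$ is the unknown function $H$. An estimate away from $\GD$ gives a modulus of continuity for $H$ in time, and this yields the estimate up to $\GD$.

\paragraph{Step 4: Increased regularity in time.}
For continuous $p$, the operator acting on the time derivative is a compact perturbation of a multiplication operator and is continuous in time. Maximal regularity follows.

\paragraph{Step 5: Uniqueness and stability.}
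The regularity from Step 4 allows us to solve the adjoint of the equation for the difference of two solutions.

\paragraph{Step 6: Existence.}
Schauder's theorem extends a solution by a short time, and the preceding estimates exclude a breakdown.

\section{Step 1: Splitting of the volumetric strain}\label{sec:1}

For $\psi\in L^2(\Omega)$, define $\bu[\psi]\in\V$ by $a(\bu[\psi],\bv)=\alpha\ip\psi{\DIV\bv}$ for all $\bv\in\V$, and put $A\psi:=\alpha\DIV\bu[\psi]$. Since $\ip{A\psi}{\psi'}=a(\bu[\psi],\bu[\psi'])$, the operator $A$ is bounded, symmetric and non-negative on $L^2(\Omega)$. Let $\bu_f$ solve $a(\bu_f,\bv)=\ip\fext\bv$, and put $\theta_f:=\alpha\DIV\bu_f$. Then~\eqref{eq:wu} gives
\begin{equation}\label{eq:split}
 \alpha\DIV\bu=A\Pi+\theta_f=a_0\Pi+H,\qquad H:=R\Pi+\theta_f,\qquad R:=A-a_0.
\end{equation}

\begin{lemma}[Regularity for the mechanics equation]\label{lem:lame}
Let $q\in\{2,4\}$, and let $\tilde\bu\in\V$ satisfy
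$a(\tilde\bu,\bv)=\ip{\tilde\bff}\bv+\int_\Gamma\bm t\cdot\bv+\ip{t'}{v_n}_{\GF}$ for all $\bv\in\V$. Then
\[
 \|\tilde\bu\|_{W^{2,q}(\Omega)}\le C\big(\|\tilde\bff\|_q+\|\bm t\|_{W^{1-1/q,q}(\Gamma)}+\|t'\|_{W^{-1/q,q}(\GF)}\big).
\]
\end{lemma}

\begin{proof}
Each inclusion below comes with a bound by the right-hand side. Coercivity bounds $\tilde\bu$ in $\V$. Since $-\DIV\bsig_{\mathrm e}(\tilde\bu)=\tilde\bff$, the traction $\bsig_{\mathrm e}(\tilde\bu)\bn$ lies in $H^{-1/2}(\Gamma)$. Its tangential part equals that of $\bm t-\gamma\tilde\bu$, and
\begin{equation}\label{eq:LB}
 -\varsigma\Delta_\Gamma\tilde u_n=t'+\big(\bm t-\gamma\tilde\bu-\bsig_{\mathrm e}(\tilde\bu)\bn\big)\cdot\bn\quad\text{on }\GF,\qquad \tilde u_n=0\quad\text{on }\GW.
\end{equation}
By Lemma~\ref{lit:ell}(b), $\tilde u_n\in H^{3/2}(\Gamma)$, and by Lemma~\ref{lit:ell}(c), $\tilde\bu\in H^2(\Omega)^d$. This settles $q=2$. It also shows that $\bsig_{\mathrm e}(\tilde\bu)\bn\in H^{1/2}(\Gamma)\subset L^4(\Gamma)$ and $\tilde\bu|_\Gamma\in W^{3/4,4}(\Gamma)$. For $q=4$, \eqref{eq:LB} therefore gives $\tilde u_n\in W^{7/4,4}(\Gamma)$, and Lemma~\ref{lit:ell}(c) applies again.
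\end{proof}

\begin{lemma}[Smoothing property of the remainder]\label{lem:R}
The operator $R$ is bounded from $L^q(\Omega)$ to $W^{1,q}(\Omega)$ for $q\in\{2,4\}$. In particular, it is compact on $L^2(\Omega)$. The function $\theta_f$ is bounded in $L^\infty(0,T;W^{1,4}(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega))$. Moreover,
\begin{equation}\label{eq:coercive}
 \ip{(c_0+A)\psi}\psi\ge c\|\psi\|^2\qquad\text{for all }\psi\in L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By density, let $\psi\in C^\infty(\bar\Omega)$, with mean value $\bar\psi$. Solve $(\lambda+2\mu)\Delta\Phi=\alpha(\psi-\bar\psi)$ with $\partial_n\Phi=0$, and put $\bU:=\nabla\Phi$. Then $U_n=0$, so $\bU\in\V$, and $\|\bU\|_{W^{1,q}}\le C\|\psi\|_q$ by Lemma~\ref{lit:ell}(a). The tensor
\[
 \bm S:=\bsig_{\mathrm e}(\bU)-\alpha\psi\I=2\mu(\nabla^2\Phi-\Delta\Phi\,\I)-\alpha\bar\psi\I
\]
is divergence free. Differentiating $U_n=0$ along $\Gamma$ shows that the tangential part of $(\nabla^2\Phi)\bn$ is $-(\nabla_\Gamma\bn)\bU$. Also, $\Delta\Phi-\bn\cdot(\nabla^2\Phi)\bn=\operatorname{div}_\Gamma\bU$. Thus
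\[
 \bm S\bn=-2\mu(\nabla_\Gamma\bn)\bU-(2\mu\operatorname{div}_\Gamma\bU+\alpha\bar\psi)\bn.
\]
The difference $\tilde\bu:=\bu[\psi]-\bU$ satisfies $a(\tilde\bu,\bv)=-\int_\Gamma(\bm S\bn+\gamma\bU)\cdot\bv$. We apply Lemma~\ref{lem:lame} with
\[
 \tilde\bff=\bm0,\qquad \bm t=2\mu(\nabla_\Gamma\bn)\bU-\gamma\bU+\alpha\bar\psi\bn,\qquad t'=2\mu\operatorname{div}_\Gamma\bU.
\]
By the trace theorem, $\|\tilde\bu\|_{W^{2,q}}\le C\|\psi\|_q$. Since $R\psi=\alpha\DIV\tilde\bu-a_0\bar\psi$, the first claim follows. The claim on $\theta_f$ follows from Lemma~\ref{lem:lame} and (A6).

If $c_0>0$, \eqref{eq:coercive} is clear. Otherwise $\GF\ne\emptyset$. Then $\V$ contains $H_0^1(\Omega)^d$ and a smooth field with non-zero flux through $\Gamma$. So there is $\bv\in\V$ with $\DIV\bv=\psi$ and $\|\bv\|_{\V}\le C\|\psi\|$, and $\alpha\|\psi\|^2=a(\bu[\psi],\bv)\le C\ip{A\psi}\psi^{1/2}\|\psi\|$.
\end{proof}

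\section{Step 2: Bounds for the pressure}\label{sec:2}

In Steps 2--4, $(\bu,p)$ is any weak solution on an interval $(0,\tau)$ with $\tau\le T$. Constants do not depend on $\tau$. By (W1) and Lemma~\ref{lem:R}, $H\in H^1(0,\tau;L^2(\Omega))$, and for all $t$,
\begin{equation}\label{eq:H}
 \|H(t)\|_{C^{1/4}(\bar\Omega)}\le C\|H(t)\|_{W^{1,4}}\le C(1+\|\Pi(t)\|_4).
\end{equation}
We set
\[
 z:=G(p)+H,\qquad \bE:=\nabla H+G'(p)\bg,\qquad \bJ:=\kappa(\nabla\chi-k\bg).
\]
By~\eqref{eq:split}, the flow equation reads
\begin{equation}\label{eq:flowH}
 \ip{\partial_tB+s\,\partial_tH}q+\ip\bJ{\nabla q}=\ip{h_+-sh_-}q+\int_\Gamma wq.
\end{equation}
On each set $\{p>-M\}$, $p$ is a Lipschitz function of $\chi$ and of $\Pi$. There,
\begin{equation}\label{eq:identities}
 \partial_tB+s\,\partial_tH=s\,\partial_tz,\qquad \bJ=\kappa k(\nabla p-\bg)=sD\kappa(\nabla z-\bE).
\end{equation}

\subsection{A level set inequality}

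For a constant $\Lambda>0$, define
\[
 \ell:=\|H\|_{L^\infty(Q_\tau)}+\|G(p_0)\|_\infty,\qquad y^\pm:=(\pm z-\Lambda t-\ell)_+.
\]
Both functions vanish at $t=0$ and on $\GD$. On $\{y^+>0\}$ we have $p>0$, so $s=k=1$ and $D=1/(c_0+a_0)$ there. On $\{y^->0\}$ we have $p<0$, and $y^-=\infty$ on the dry set. For $Z<\infty$, the truncations $\min(y^\pm,Z)$ are Lipschitz functions of $(\chi,H,t)$ and belong to $L^2(0,\tau;Q)$. Gradients of $y^\pm$ are understood through these truncations.

\begin{lemma}[Level set inequality]\label{lem:level}
There are $\Lambda,c,C>0$, independent of the solution, with the following property. Let $\vartheta'\ge0$ be a bounded Borel function on $[0,\infty]$ which vanishes beyond some $Z<\infty$. Let $\vartheta(y):=\int_0^y\vartheta'$ and $\Theta(y):=\int_0^y\vartheta$. Then, for $y=y^\pm$ and $t\le\tau$,
\begin{equation}\label{eq:level}
 \int_\Omega\Theta(y(t))+c\int_{Q_t}D\vartheta'(y)|\nabla y|^2\le C\int_{Q_t\cap\{y>0\}}\!\!D\vartheta'(y)\big(1+|\nabla H|^2\big)+\int_{Q_t\cap\{p>0\}}\!\!h_+\vartheta(y).
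\end{equation}
\end{lemma}

\begin{proof}
\textit{The case $y=y^+$.} Testing~\eqref{eq:flowH} with $\vartheta(y)$ and using~\eqref{eq:identities} gives
\[
 \frac{d}{dt}\int_\Omega\Theta(y)+\int_\Omega D\vartheta'(y)\kappa(\nabla y-\bE)\cdot\nabla y\le\int_\Omega(h_+-\Lambda)\vartheta(y)+\int_\Gamma w\vartheta(y).
\]
The boundary term is at most $C_0\int_\Omega\DIV(\vartheta(y)\bn)\le C\int_\Omega(\vartheta(y)+\vartheta'(y)|\nabla y|)$. For large $\Lambda$, Young's inequality yields~\eqref{eq:level}.

\textit{The case $y=y^-$.} The natural test function $\vartheta(y)/s$ need not be admissible, so we truncate it. Let $M>\|p_0\|_\infty$ be so large that $-G(-M)>Z+\Lambda T+2\ell$. Put
\[
 s_M(p):=s(\max(p,-M)),\qquad G_M(p):=\int_0^p\frac{B'}{s_M},\qquad y_M:=(-G_M(p)-H-\Lambda t-\ell)_+.
\]
As $G_M$ is a Lipschitz function of $\Pi$, we have $y_M\in H^1(0,\tau;L^2(\Omega))$ and $y_M(0)=0$. Furthermore, $y_M=y$ on $\{p\ge-M\}$, and both exceed $Z$ elsewhere. Hence $\vartheta(y_M)=\vartheta(y)$. With $q:=\vartheta(y)/s_M\in Q$, the chain rule gives
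\[
 \frac d{dt}\int_\Omega\Theta(y_M)=-\ip{\partial_tB+s\,\partial_tH}q-\int_\Omega\vartheta(y)\Big(1-\frac s{s_M}\Big)\partial_tH-\Lambda\int_\Omega\vartheta(y).
\]
By~\eqref{eq:flowH} and $h_+,w\ge0$, the first term on the right is at most $\ip\bJ{\nabla q}+C_0\int_\Omega\vartheta(y)$. The gradient of $q$ vanishes a.e.\ outside $\{p>-M,\ y>0\}$. On this set $\nabla y=-\nabla z$, so by~\eqref{eq:identities} and~\eqref{eq:basic},
\begin{align*}
 \bJ\cdot\nabla q&=-D\vartheta'(y)\kappa(\nabla y+\bE)\cdot\nabla y-\vartheta(y)\frac{ks'}{s^2}\kappa(\nabla p-\bg)\cdot\nabla p\\
 &\le-cD\vartheta'(y)|\nabla y|^2+CD\vartheta'(y)|\bE|^2+C\vartheta(y).
\end{align*}
For large $\Lambda$, we obtain~\eqref{eq:level} with $\Theta(y_M)$ in place of $\Theta(y)$, and with the additional term $\vartheta(Z)\int_{\{p<-M\}}|\partial_tH|$ on the right. This term is bounded uniformly in $M$, and $y_M\uparrow y$ as $M\to\infty$. Hence $\Theta(y(t))$ is integrable. Unless $\vartheta\equiv0$, in which case there is nothing to prove, this shows that the dry set has measure zero. So the additional term tends to zero, and~\eqref{eq:level} follows.
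\end{proof}

\subsection{Uniform bounds}

\begin{lemma}[Boundedness of weak solutions]\label{lem:bounded}
The pressure is bounded. The bound depends on the solution only through an upper bound for $\sup_t\|\Pi(t)\|_4$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on that upper bound. By~\eqref{eq:H}, it controls $\ell$ and $\|\nabla H(t)\|_4$. Let $y=y^\pm$ and $\tilde D(y):=D(G^{-1}(\pm y))$. On $\{0<y<\infty\}$ we have $|G(p)\mp y|\le\Lambda T+2\ell$. Repeated use of (A2) gives $c\le D(p)/\tilde D(y)\le C$ there.

For $0\le j<Z$, choose $\vartheta':=\bm1_{(j,Z)}/\tilde D$, and let $\tilde y:=\min(y,Z)$. As $\tilde D$ is bounded from above, $\Theta(y)\ge c(\tilde y-j)_+^2$. The last term in~\eqref{eq:level} occurs only for $y^+$, for which $\tilde D$ is constant. At each time it is at most $C\|(\tilde y-j)_+\|_6|\{\tilde y>j\}|^{1/3}$. The inequalities of Sobolev, Young and H\"older now give
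\[
 \sup_t\|(\tilde y-j)_+\|^2+\int_0^\tau\|\nabla(\tilde y-j)_+\|^2\,dt\le C\int_0^\tau|\{\tilde y(t)>j\}|^{1/2}\,dt.
\]
By Lemma~\ref{lit:dg}, $\tilde y\le C$ independently of $Z$. Thus $y^\pm$, $z$, $G(p)$ and $p$ are bounded.
\end{proof}

\begin{lemma}[Uniform bound for the pressure]\label{lem:sup}
It holds that $\|p\|_{L^\infty(Q_\tau)}+\sup_t\|H(t)\|_{W^{1,4}}\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded} and~\eqref{eq:H}, it suffices to bound $m(t):=1+\sup_{t'\le t}\|\Pi(t')\|_4$.

\textit{Energy estimate.} As in~\cite{BPY}, we test~\eqref{eq:wp} with $q=\Pi/s$. This is admissible because $p$ is bounded. We have $(\Pi/s)'=1-\Pi s'/s^2\ge1$ and, by~\eqref{eq:basic}, $k(\Pi/s)'\le C(1+|\Pi|)$. Hence
\[
 \bJ\cdot\nabla q\ge c|\nabla p_+|^2-C(1+|\Pi|).
\]
Since $q\le p_+=\Pi_+$, the right-hand side of~\eqref{eq:wp} is at most $C\|\Pi\|+C\|\nabla p_+\|$. The terms with time derivatives equal $\mathcal E'+\ip{\partial_t\theta_f}\Pi$, where
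\[
 \mathcal E:=\int_\Omega\int_0^p\frac{b'\Pi}s+\frac12\ip{A\Pi}\Pi.
\]
As $b'/s\ge c_0\Pi'$, \eqref{eq:coercive} gives $\mathcal E\ge c\|\Pi\|^2$. Therefore $\mathcal E'\le C(1+\mathcal E)$, and $\|\Pi(t)\|+\|H(t)\|\le C$. The embedding $W^{1,4}(\Omega)\subset L^\infty(\Omega)$ is compact, so for every $\epsilon>0$,
\begin{equation}\label{eq:ehrling}
 \|H\|_{L^\infty(Q_t)}\le\epsilon\,m(t)+C_\epsilon.
\end{equation}

\textit{Estimate in $L^4$.} Fix $t$. We apply Lemma~\ref{lem:level} on $(0,t)$, with the corresponding $\ell$, and with $\vartheta(y)=y^3$ on the range of $y$. For $y=y^+$, the term $\int_\Omega h_+y^3\le C\|\nabla(y^2)\|^{3/2}$ is absorbed on the left, up to a constant. Since $D$ is bounded, both signs give
\[
 \sup_{(0,t)}\|y\|_4^4\le C\int_0^t\big(1+\|y\|_4^2\,m^2\big),\qquad\text{so}\qquad\sup_{(0,t)}\|y\|_4^2\le C+C\int_0^tm^2.
\]
By~\eqref{eq:basic}, $a_0|\Pi|\le|G(p)|\le y^++y^-+\Lambda T+2\ell$. With $\epsilon$ small in~\eqref{eq:ehrling}, we get $m(t)^2\le C+C\int_0^tm^2$. Gr\"onwall's inequality concludes the proof.
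\end{proof}

\section{Step 3: H\"older continuity}\label{sec:3}

We test~\eqref{eq:flowH} with $q/s$ and use~\eqref{eq:identities}. For all $q\in Q\cap L^\infty(\Omega)$,
\begin{equation}\label{eq:z}
 \ip{\partial_tz}q+\ip{\bbA(\nabla z-\bE)}{\nabla q}=\int_\Omega Fq+\int_\Gamma\tilde wq,
\end{equation}
where $\bbA=D\kappa$, $\tilde w=w/s$ and $F=ks's^{-2}\kappa(\nabla p-\bg)\cdot\nabla p+h_+/s-h_-$. Since $\nabla p=(\nabla z-\nabla H)/G'(p)$, Lemma~\ref{lem:sup} provides a constant $C_1$ and a function $F_0$ with
\begin{equation}\label{eq:structure}
 C_1^{-1}\I\le\bbA\le C_1\I,\qquad|F|\le C_1|\nabla z|^2+F_0,\qquad|z|+|\tilde w|+\|\bE(t)\|_4+\|F_0(t)\|\le C_1.
\end{equation}

\subsection{Decay of the oscillation}

The next lemma belongs to the classical theory~\cite{LSU}. We include a proof because the boundary conditions for the flow are mixed. For $(x_0,t_0)\in\bar\Omega\times(0,\tau]$, let $\Omega_r:=\Omega\cap B_r(x_0)$ and
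\[
 \cC_r:=\Omega_r\times(t_0-r^2,t_0),\qquad\cC_r^-:=\Omega_r\times(t_0-3r^2,t_0-2r^2).
\]
Let $\Sigma_r$ be the part of $(\GD\times(0,\tau))\cup(\Omega\times\{0\})$ inside $B_r(x_0)\times(t_0-r^2,t_0)$. Let $\omega(r)$ be the essential oscillation of $z$ on $\cC_r\cap Q_\tau$. Let $\omega_\Sigma(r)$ be that of its trace on $\Sigma_r$, or zero if $\Sigma_r=\emptyset$.

\begin{lemma}[Decay of the oscillation]\label{lem:osc}
Let $z\in H^1(0,\tau;L^2(\Omega))\cap L^2(0,\tau;H^1(\Omega))$ satisfy~\eqref{eq:z}--\eqref{eq:structure} with symmetric $\bbA$. There are $c\in(0,1)$, $K_1>1$ and $r_1,C>0$, depending only on $C_1$, $\Omega$ and $\GD$, such that
\[
 \omega(r)\le(1-c)\,\omega(K_1r)+\omega_\Sigma(K_1r)+Cr^{1/7}\qquad\text{for }r\le r_1.
\]
\end{lemma}

\begin{proof}
\textit{Reduction to a homogeneous inequality.} Let $v:=e^{\nu z}$. We test~\eqref{eq:z} with $\nu vq$, where $q\ge0$. For large $\nu=\nu(C_1)$, the term $\nu^2vq\,\bbA\nabla z\cdot\nabla z$ absorbs the quadratic part of $F$. Using $\int_\Gamma q=\int_\Omega\DIV(q\bn)$ for the boundary term, we find
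\begin{equation}\label{eq:sub}
 \ip{\partial_tv}q+\ip{\bbA\nabla v}{\nabla q}\le\ip{\bm F_1}{\nabla q}+\ip{F_2}q\qquad\text{for }0\le q\in Q,
\end{equation}
with $\|\bm F_1(t)\|_4+\|F_2(t)\|\le C$. Let $K$ be as in Lemma~\ref{lit:harnack}, let $\rho$ be small, and put $I:=(\max(0,t_0-K^2\rho^2),t_0)$. Let $\zeta\in L^2(I;Q)\cap H^1(I;Q^\star)$ solve~\eqref{eq:sub} with equality and with zero initial value. Testing with $(\pm\zeta-j)_+$ and applying Lemma~\ref{lit:dg} gives $\bar\zeta:=\|\zeta\|_{L^\infty}\le C\rho^{1/7}$. The function $W:=v-\zeta$ satisfies~\eqref{eq:sub} with zero right-hand side.

\textit{A one-sided estimate.} Let $M$ be the essential supremum of $z$ on $\cC_{K\rho}\cap Q_\tau$, and let $|M_\star|\le C_1$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Sigma_{K\rho}=\emptyset$, and $z\le M_\star$ on at least half of $\cC_\rho^-$;
\item[(b)] $z\le M_\star$ on $\Sigma_{K\rho}$, and either $t_0\le\rho^2$ or $\operatorname{dist}(x_0,\GD)\le\rho/2$.
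\end{itemize}
We claim that
\begin{equation}\label{eq:onesided}
 z\le M-c(M-M_\star)+C\rho^{1/7}\qquad\text{on }\cC_\rho\cap Q_\tau.
\end{equation}
Let $m$ be the essential supremum of $W$ on $\cC_{K\rho}\cap Q_\tau$, and let $m_\star:=e^{\nu M_\star}+\bar\zeta$. If $M\le M_\star$ or $m\le m_\star$, the claim is immediate. Otherwise put
\[
 U:=\frac{m-\max(W,m_\star)}{m-m_\star}\in[0,1],
\]
extended by $1$ for $t<0$, where we set $\bbA=\I$. Then $U=1$ on $\Sigma_{K\rho}$. For smooth $q\ge0$ supported in $B_{K\rho}(x_0)$, the function $q\min((W-m_\star)_+/\epsilon,1)$ belongs to $Q$. We use it as a test function for $W$ and let $\epsilon\to0$. This shows that $U$ is a supersolution on $\cC_{K\rho}$ in the sense of Lemma~\ref{lit:harnack}.

Next we show that $\int_{\cC_\rho^-}U\ge c\rho^{d+2}$. In case (a), $U=1$ on half of $\cC_\rho^-$. If $t_0\le\rho^2$, then $U=1$ on all of it. In the remaining case, $\mathcal H^{d-1}(\GD\cap B_{3\rho/4}(x_0))\ge c\rho^{d-1}$ by (A5). Caccioppoli's inequality for the subsolution $1-U$ gives $\int_{\cC_\rho^-}|\nabla U|^2\le C\rho^d$. We apply the divergence theorem to $\eta U^2\bn$, where $\eta$ is a cut-off function for $B_{3\rho/4}(x_0)$ in $B_\rho(x_0)$, and integrate in time. This yields
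\[
 c\rho^{d+1}\le C\int_{\cC_\rho^-}\big(U|\nabla U|+\rho^{-1}U^2\big)\le C\rho^{d/2}\Big(\int_{\cC_\rho^-}U\Big)^{1/2},
\]
as required. By Lemma~\ref{lit:harnack}, $U\ge c$ on $\cC_\rho$. Hence $e^{\nu z}\le(1-c)e^{\nu M}+ce^{\nu M_\star}+2\bar\zeta$ there, and taking logarithms gives~\eqref{eq:onesided}.

\textit{Conclusion.} The same estimate holds for $-z$. If $\Sigma_{Kr}=\emptyset$, take $\rho=r$. Then (a) holds for $z$ or for $-z$, with $M_\star$ the midpoint of the range on $\cC_{Kr}$. If $\Sigma_{Kr}\ne\emptyset$, take $\rho=2Kr$. Then (b) holds for both $z$ and $-z$, with $M_\star$ the supremum of the respective trace, and we add the two estimates. The lemma follows with $K_1=2K^2$.
\end{proof}

We record an elliptic consequence. Let $\psi\in Q$ satisfy $\ip{L\psi}q=\ip Fq+\ip{\bm F_1}{\nabla q}+\int_\Gamma\tilde wq$ for all $q\in Q$. Then
\begin{equation}\label{eq:ell}
 \|\psi\|_{C^\beta(\bar\Omega)}\le C\big(\|F\|+\|\bm F_1\|_4+\|\tilde w\|_{L^\infty(\Gamma)}\big).
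\end{equation}
Indeed, we may normalize the data, and $\psi$ is then bounded by Lemma~\ref{lit:stamp}. We apply Lemma~\ref{lem:osc} to the stationary function $z=\psi$ at $t_0=1$. For small radii $\omega_\Sigma=0$, and the usual iteration~\cite[Lemma~8.23]{GT} gives~\eqref{eq:ell}.

\subsection{Application to the coupled problem}

\begin{lemma}[H\"older estimate for the pressure]\label{lem:holder}
It holds that $\|p\|_{C^\beta(\bar Q_\tau)}\le C$.
\end{lemma}

\begin{proof}
By (A7) and~\eqref{eq:ell}, $\chi(p_0)$ is H\"older continuous. By~\eqref{eq:H}, so is $z(0)$. If $r\le\rho\le\min(1,\operatorname{dist}(x_0,\GD))$, we therefore have $\omega_\Sigma(r)\le Cr^\beta$, and iterating Lemma~\ref{lem:osc} gives $\omega(r)\le C(r/\rho)^\beta$. The points within distance $\rho$ of $\GD$ form a set of measure at most $C\rho$, and $z$ is bounded. The choice $r=|t-t'|^{1/2}$, $\rho=|t-t'|^{1/4}$ yields
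\[
 \|z(t)-z(t')\|\le C|t-t'|^\beta.
\]
Now $z=(G-a_0\Pi)(p)+A\Pi+\theta_f$, and $(G-a_0\Pi)'=b'/s\ge c_0\Pi'$. We multiply $z(t)-z(t')$ by $\Pi(t)-\Pi(t')$ and use~\eqref{eq:coercive}. This gives
\[
 c\|\Pi(t)-\Pi(t')\|\le\|z(t)-z(t')\|+\|\theta_f(t)-\theta_f(t')\|\le C|t-t'|^\beta.
\]
So $H=R\Pi+\theta_f$ is H\"older continuous in time with values in $L^2(\Omega)$. Interpolation with~\eqref{eq:H} shows $\|H\|_{C^\beta(\bar Q_\tau)}\le C$.

On $\GD$ we have $z=H$. Hence $\omega_\Sigma(r)\le Cr^\beta$ at every point $(x_0,t_0)$. A second iteration of Lemma~\ref{lem:osc} bounds $z$ in $C^\beta(\bar Q_\tau)$, and $p=G^{-1}(z-H)$.
\end{proof}

\section{Step 4: Increased regularity in time}\label{sec:4}

\subsection{A linear problem}

For $2\le r<\infty$, let $\EE_r:=W^{1,r}(0,T;L^2(\Omega))\cap L^r(0,T;\mathcal D(L))$. By~\eqref{eq:ell} and Lemma~\ref{lit:embed},
\begin{equation}\label{eq:embed}
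 \EE_r\subset C^\beta(\bar Q_T)\qquad\text{for large }r.
\end{equation}
We call an operator on $L^2(\Omega)$ \textit{admissible} if it is invertible and has the form $m+\mathcal K$, where $m\in L^\infty(\Omega)$ has a positive lower bound and $\mathcal K$ is compact. An \textit{admissible family} is a norm-continuous map from $[0,T]$ into the admissible operators.

\begin{lemma}[Maximal regularity]\label{lem:mr}
Let $\cM$ be an admissible family, $F\in L^r(0,T;L^2(\Omega))$ and $Y_0\in\mathcal D(L)$. Then the problem $\cM\partial_tY+LY=F$, $Y(0)=Y_0$, has a unique solution in $\EE_r$, and
\[
 \|Y\|_{\EE_r}\le C(\cM,r)\big(\|F\|_{L^r(0,T;L^2(\Omega))}+\|LY_0\|\big).
\]
The constant is locally bounded as a function of $\cM\in C([0,T];\mathcal L(L^2(\Omega)))$. In particular, it is bounded on compact sets of admissible families.
\end{lemma}

\begin{proof}
Fix $t$ and write $\cM(t)=m+\mathcal K$. The operator $m^{-1}L$ is positive and self-adjoint in $L^2(m\,dx)$. So the operators $S_\nu:=\nu(\nu m+L)^{-1}$ are uniformly bounded for $\operatorname{Re}\nu\ge0$. Both $S_\nu$ and $S_\nu^*=S_{\bar\nu}$ converge strongly to $m^{-1}$ as $|\nu|\to\infty$. Since $\mathcal K$ is compact, $\mathcal KS_\nu\to\mathcal Km^{-1}$ in norm. In the factorization
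\[
 \nu\cM(t)+L=(1+\mathcal KS_\nu)(\nu m+L),
\]
the first factor thus converges to the invertible operator $\cM(t)m^{-1}$. Hence $\nu(\nu+\cM(t)^{-1}L)^{-1}$ is uniformly bounded for $\operatorname{Re}\nu\ge0$ and large $|\nu|$. So $-\cM(t)^{-1}L$, with domain $\mathcal D(L)$, generates an analytic semigroup, and Lemma~\ref{lit:mr} applies. Local boundedness of the constant follows from a Neumann series.
\end{proof}

\subsection{Reformulation of the flow equation}

Because of gravity and the boundary flux, $\chi$ need not lie in $\mathcal D(L)$. We correct it as follows. Define $\cG:L^2(\Omega)\to Q$ and $\xi(t)\in Q$ by
\[
 \ip{L\cG\psi}q=\ip{\psi\kappa\bg}{\nabla q},\qquad\ip{L\xi}q=\int_\Gamma wq.
\]
The operator $\cG$ is compact on $L^2(\Omega)$ and, by~\eqref{eq:ell}, on $C(\bar\Omega)$. By (A6) and~\eqref{eq:ell}, $\xi\in W^{1,\infty}(0,T;Q)\cap C(\bar Q_T)$. For $\chi\in C(\bar\Omega;J)$, define
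\[
 \cN(\chi):=1-\cG\,\hat k'(\chi),\qquad\cM(\chi):=\big(\hat b'(\chi)+\hat s(\chi)A\,\hat\Pi'(\chi)\big)\cN(\chi)^{-1},
\]
where functions act by multiplication. If $\bg=\bm0$, all terms containing $\cG$ are omitted.

\begin{lemma}[Admissibility]\label{lem:adm}
The operator $\cN(\chi)$ is invertible on $L^2(\Omega)$ and on $C(\bar\Omega)$. The operator $\cM(\chi)$ is admissible and depends norm-continuously on $\chi\in C(\bar\Omega;J)$.
\end{lemma}

\begin{proof}
By the Fredholm alternative, the first claim reduces to injectivity. We use a truncation argument, cf.~\cite{Boccardo}. Let $\psi=\cG(\hat k'\psi)$, and let $\psi_\epsilon$ be its truncation at $\pm\epsilon$. Testing with $\psi_\epsilon$ and using Poincar\'e's inequality gives
\[
 \epsilon^2|\{|\psi|\ge\epsilon\}|\le C\|\nabla\psi_\epsilon\|^2\le C\epsilon^2|\{0<|\psi|<\epsilon\}|.
\]
Dividing by $\epsilon^2$ and letting $\epsilon\to0$ shows $\psi=0$. Next,
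\[
 \hat b'+\hat sA\hat\Pi'=\hat s\,(b'/s^2+A)\,\hat\Pi'=1/D+\hat sR\hat\Pi'.
\]
The middle expression is invertible by~\eqref{eq:coercive}, since $b'/s^2\ge c_0$. The operators $R$ and $\cN^{-1}-1$ are compact, so $\cM(\chi)$ is admissible. Continuity follows from (A1).
\end{proof}

Let $\chi\in C(\bar Q_\tau;J)\cap H^1(0,\tau;L^2(\Omega))\cap L^2(0,\tau;Q)$, and put
\begin{equation}\label{eq:Y}
 Y:=\chi-\cG\hat k(\chi)-\xi.
\end{equation}
Then $\partial_tY+\partial_t\xi=\cN(\chi)\partial_t\chi$. If $\bu$ is given by~\eqref{eq:wu}, the flow equation~\eqref{eq:wp} is therefore equivalent to
\begin{equation}\label{eq:abstract}
 \cM(\chi)\partial_tY+LY=\mathcal F(\chi):=h_+-\hat s(\chi)(h_-+\partial_t\theta_f)-\cM(\chi)\partial_t\xi.
\end{equation}
By (A7), the initial value $Y_0:=\chi(p_0)-\cG k(p_0)-\xi(0)$ belongs to $\mathcal D(L)$.

\begin{lemma}[Increased regularity]\label{lem:reg}
For $2\le r<\infty$, every weak solution on $(0,\tau)$ satisfies $\|\partial_t\chi\|_{L^r(0,\tau;L^2(\Omega))}\le C_r$.
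\end{lemma}

\begin{proof}
Extend $\chi$ by $\chi(\tau)$ to $[0,T]$. By Lemma~\ref{lem:holder}, it lies in a fixed compact subset of $C(\bar Q_T;J)$. So $\cM(\chi)$ lies in a fixed compact set of admissible families, and $\|\mathcal F(\chi)(t)\|\le C$. By Lemma~\ref{lem:mr}, the linear problem~\eqref{eq:abstract} with initial value $Y_0$ has a solution bounded by $C_r$ in $\EE_r$. The function~\eqref{eq:Y} solves the same problem on $(0,\tau)$, with $\partial_tY$ and hence $LY$ in $L^2(Q_\tau)$. By uniqueness for $r=2$, the two coincide there. Finally, $\partial_t\chi=\cN(\chi)^{-1}\partial_t(Y+\xi)$.
\end{proof}

Lemmas~\ref{lem:holder} and~\ref{lem:reg}, together with~\eqref{eq:wu}, prove Theorem~\ref{thm:main}(ii) for every weak solution.

\section{Step 5: Uniqueness and stability}\label{sec:5}

We adapt the duality method, which is classical for scalar filtration equations~\cite{Vazquez}.

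\begin{lemma}[Stability]\label{lem:stab}
Any two weak solutions satisfy the estimate of Theorem~\ref{thm:main}$\mathrm{(iii)}$. In particular, weak solutions are unique on every interval $(0,\tau)$, $\tau\le T$.
\end{lemma}

\begin{proof}
We write the proof for $\tau=T$ and index the solutions by $1,2$. Let
$\bar b:=\int_0^1\hat b'(\chi_2+\sigma\delta\chi)\,d\sigma$, so that $\delta b=\bar b\,\delta\chi$. Define $\bar s$, $\bar\Pi$ and, if $\bg\neq\bm0$, $\bar k$ in the same way. These functions are continuous and uniformly bounded. Put
\[
 Z:=\delta b+s_1A\,\delta\Pi=\bar\cM\,\delta\chi,\qquad\bar\cM:=\bar b+s_1A\bar\Pi=s_1\Big(\frac{\bar b}{s_1\bar\Pi}+A\Big)\bar\Pi.
\]
Since $\hat b'\ge c_0\hat s\hat\Pi'$ and the saturations have a positive lower bound, $\bar b/(s_1\bar\Pi)\ge c\,c_0$. As in Lemma~\ref{lem:adm}, $\bar\cM$ and its adjoint $\bar\cM^*$ are admissible families. By Lemma~\ref{lem:holder}, they range over a fixed compact set of such families. As $A\,\delta\Pi$ is bounded by Lemma~\ref{lem:R}, $Z\in H^1(0,T;L^2(\Omega))$.

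Let $e_i:=h_{-,i}+\partial_t\theta_{f,i}$. Subtracting the two flow equations gives, for $\psi\in\mathcal D(L)$,
\begin{equation}\label{eq:diff}
 \ip{\partial_tZ}\psi+\ip{\delta\chi}{L\psi-\cB\psi}=\ip{\delta h_+-s_1\delta e}\psi+\int_\Gamma\delta w\,\psi,
\end{equation}
where
\[
 \cB\psi:=\bar\Pi A(\psi\,\partial_ts_1)-\bar s\,(A\partial_t\Pi_2+e_2)\psi+\bar k\,\kappa\bg\cdot\nabla\psi.
\]
By~\eqref{eq:ell}, interpolation and $\|\nabla\psi\|^2\le C\|\psi\|\|L\psi\|$, there is $\sigma\in(0,\frac12]$ such that
\begin{equation}\label{eq:B}
 \|\cB\psi\|\le Cg(t)\big(\|\psi\|_\infty+\|\nabla\psi\|\big)\le Cg(t)\|\psi\|^\sigma\|L\psi\|^{1-\sigma},\qquad g:=1+\|\partial_t\chi_1\|+\|\partial_t\chi_2\|.
\end{equation}
By Lemma~\ref{lem:reg}, $g$ is bounded in $L^{2/\sigma}(0,T)$. In particular, $\cB$ maps $\EE_2$ boundedly into $L^2(Q_T)$.

For $\nu\in[0,1]$ and $F\in L^2(Q_T)$, consider the backward problem
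\begin{equation}\label{eq:dual}
 -\bar\cM^*\partial_t\psi+L\psi-\nu\cB\psi=F,\qquad\psi(T)=0.
\end{equation}
Let $\psi\in\EE_2$ be a solution and $n(t):=\int_t^T(\|\partial_t\psi\|^2+\|L\psi\|^2)$. Then $\|\psi(t)\|^2\le Tn(t)$. We apply Lemma~\ref{lem:mr} backward in time, with the right-hand side $(F+\nu\cB\psi)\bm1_{(t,T)}$. By~\eqref{eq:B} and Young's inequality,
\[
 n(t)\le C\|F\|_{L^2(Q_T)}^2+\tfrac12n(t)+C\int_t^Tg^{2/\sigma}n.
\]
Gr\"onwall's inequality gives $\|\psi\|_{\EE_2}\le C\|F\|_{L^2(Q_T)}$, uniformly in $\nu$. Problem~\eqref{eq:dual} is solvable for $\nu=0$, and hence for $\nu=1$ by the method of continuity.

We take $\nu=1$ and $F=\delta\chi$, insert $\psi$ into~\eqref{eq:diff} and integrate by parts in time:
\[
 \|\delta\chi\|_{L^2(Q_T)}^2=\ip{Z(0)}{\psi(0)}+\int_0^T\Big[\ip{\delta h_+-s_1\delta e}\psi+\int_\Gamma\delta w\,\psi\Big]dt.
\]
Since $\|Z(0)\|\le C\|\delta p_0\|$ and $\|\psi\|_{\EE_2}\le C\|\delta\chi\|_{L^2(Q_T)}$, this bounds $\delta\chi$ as claimed. The bounds for $\delta p$ and $\delta\bu$ follow from Lemma~\ref{lem:sup} and~\eqref{eq:wu}.
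\end{proof}

\section{Step 6: Existence}\label{sec:6}

\begin{lemma}[Extension of a solution]\label{lem:ext}
Let $0\le t_0<T$. If $t_0>0$, let a weak solution on $(0,t_0)$ be given. Then there is a weak solution on $(0,t_0+\tau)$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Let $\chi^\circ$ and $Y^\circ$ be the known functions on $[0,t_0]$; for $t_0=0$, these are the initial values. By Lemma~\ref{lem:adm} and the inverse function theorem, the map $\chi\mapsto\chi-\cG\hat k(\chi)$ has a $C^1$ local inverse $\Psi$ in $C(\bar\Omega)$ which sends $Y^\circ(t_0)+\xi(t_0)$ to $\chi^\circ(t_0)$. For small $\epsilon,\tau>0$, let
\[
 \mathcal S:=\big\{\tilde Y\in C(\bar\Omega\times[t_0,t_0+\tau]):\ \tilde Y(t_0)=Y^\circ(t_0),\ |\tilde Y-Y^\circ(t_0)|\le\epsilon\big\}.
\]
Given $\tilde Y\in\mathcal S$, let $\tilde\chi\in C(\bar Q_T;J)$ equal $\chi^\circ$ on $[0,t_0]$ and $\Psi(\tilde Y+\xi)$ on $[t_0,t_0+\tau]$, and be constant in time afterwards. Fix $r$ as in~\eqref{eq:embed}, and let $Y\in\EE_r$ solve
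\[
 \cM(\tilde\chi)\partial_tY+LY=\mathcal F(\tilde\chi),\qquad Y(0)=Y_0.
\]
By uniqueness, $Y=Y^\circ$ on $[0,t_0]$. For small $\epsilon$ and $\tau$, $\tilde\chi$ is uniformly close to $\chi^\circ(\min(t,t_0))$. By Lemma~\ref{lem:mr} and~\eqref{eq:embed}, $Y$ is then bounded in $C^\beta(\bar Q_T)$ independently of $\tilde Y$ and $\tau$, and depends continuously on $\tilde Y$. After reducing $\tau$, the map $\tilde Y\mapsto Y|_{[t_0,t_0+\tau]}$ sends $\mathcal S$ into a compact subset of itself. Schauder's theorem provides a fixed point.

For the fixed point, $\chi:=\tilde\chi$ satisfies~\eqref{eq:Y} on $[0,t_0+\tau]$, so $\chi\in L^2(0,t_0+\tau;Q)$. For $t,t'\in[t_0,t_0+\tau]$,
\[
 (1-\cG\bar k)\big(\chi(t)-\chi(t')\big)=(Y+\xi)(t)-(Y+\xi)(t'),
\]
where the difference quotient $\bar k$ is uniformly close to $\hat k'(\chi^\circ(t_0))$. If $\epsilon$ and $\tau$ were chosen small enough, $1-\cG\bar k$ has a uniformly bounded inverse on $L^2(\Omega)$. Hence $\chi\in W^{1,r}(0,t_0+\tau;L^2(\Omega))$. By~\eqref{eq:abstract}, the corresponding $p$, with $\bu$ given by~\eqref{eq:wu}, is a weak solution.
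\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only existence remains to be shown. Let $t^\star\le T$ be the supremum of all existence times. By Lemma~\ref{lem:ext}, $t^\star>0$. By Lemma~\ref{lem:stab}, the solutions on the intervals $(0,\tau)$, $\tau<t^\star$, agree with each other. The bounds in Lemmas~\ref{lem:holder} and~\ref{lem:reg} are independent of $\tau$, and by~\eqref{eq:Y}--\eqref{eq:abstract} they also bound $\chi$ in $L^2(0,\tau;Q)$. We thus obtain a weak solution on $(0,t^\star)$. By Lemma~\ref{lem:ext}, $t^\star=T$.
\end{proof}

\section{Mixed clamped and traction conditions}\label{sec:mixed}

\subsection{Dry-out at a junction}

At a junction of the two boundary parts, regular loads produce an unbounded strain rate. Its sign oscillates with the logarithm of the distance to the junction. We choose the load so that the medium always dilates at the length scale on which it is currently drying.

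\begin{proof}[Proof of Theorem~\ref{thm:dry}]
Let $\Omega$ be smooth and simply connected, and let it coincide with the upper half-plane in $B_4(0)$. Let $\GD:=\Gamma\setminus B_3(0)$, $\Gamma^{\mathrm m}_{\mathrm D}:=\Gamma\setminus((0,3)\times\{0\})$ and $w:=0$. Write $\zeta=x_1+ix_2=re^{i\varphi}$ with $0\le\varphi\le\pi$, and put
\[
 l:=(1-t)^2,\qquad y:=r/l,\qquad\varrho:=(r^2+l^2)^{1/2}.
\]
Fix a smooth cut-off function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We construct $(\bu,p)$, depending on parameters $K,\Lambda>0$ and $\delta\in(0,\frac14]$ with $\Lambda\delta^{1/2}\le1$, and then read off the data.

\textit{The displacement.} Let $\varkappa:=\frac{\lambda+3\mu}{\lambda+\mu}\in(1,3]$, $\epsilon:=\frac{\log\varkappa}{2\pi}$ and $\nu:=\frac12+i\epsilon$. For $\mathsf c\in\mathbb C$, the formulas of Kolosov and Muskhelishvili~\cite{Musk}, with first potential $\mathsf c\zeta^\nu$, give the classical singular solution
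\[
 2\mu(U_1+iU_2)=\mathsf c\,r^\nu\big(\varkappa e^{i\nu\varphi}+e^{-i\nu\varphi}\big)-(\zeta-\bar\zeta)\,\overline{\mathsf c\nu\zeta^{\nu-1}}.
\]
It satisfies $\DIV\bsig_{\mathrm e}(\bU)=\bm0$ and is traction free on $\varphi=0$. It vanishes on $\varphi=\pi$, because $e^{2\pi i\nu}=-1/\varkappa$. Moreover, $(\lambda+\mu)\DIV\bU=2\operatorname{Re}(\mathsf c\nu\zeta^{\nu-1})$. Let $\mathsf c(t)$ be a Lipschitz function with $2\alpha\nu\,\mathsf c'=(\lambda+\mu)Ke^{i(\pi/4-\epsilon\log l)}$. Then $\bu:=\eta(r)\bU\in W^{1,\infty}(0,1;\V)$, and for $r<1$,
\[
 \alpha\,\partial_t\DIV\bu=Kr^{-1/2}\Xi,\qquad\Xi:=e^{-\epsilon\varphi}\cos\Big(\epsilon\log y+\frac\pi4-\frac\varphi2\Big).
\]
We have $|\Xi|\le1$. If $\epsilon\log(1/\delta)\le\pi/12$, then $\Xi\ge\frac14$ for $\delta\le y\le1/\delta$.

\textit{The pressure.} Let $p:=-\eta(r)e^X$, where
\begin{gather*}
 X:=-\frac3{11}\log\varrho+\Lambda\Phi(y),\qquad\Phi(y):=\int_0^y\frac{\omega(y')}{y'}\,dy',\\
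 \omega(y):=\min(y,\delta)^{3/2}\eta(y)-y^{-1/2}\big(1-\eta(2\delta y)\big).
\end{gather*}
Until the parameters are chosen, constants do not depend on $K,\Lambda,\delta,\lambda,\mu$, and $\approx$ denotes two-sided bounds. We have $|\omega|\le C\delta^{1/2}\min(y,1)$ and $|\Phi|\le C\delta^{1/2}$. So for $r<1$, $|p|\approx\varrho^{-3/11}$ and $|\nabla X|\le C/\varrho$. In particular, $p(0,t)\to-\infty$ as $t\uparrow1$, and $p$ is continuous for $t<1$.

\textit{The sign of the source.} Let $h:=\partial_tb+\alpha s\,\partial_t\DIV\bu-\Delta\chi$. For $r<1$,
\[
 h/s=-m_1\partial_tX+m_2\varrho^{3/2}\big(\Delta X+m_3|\nabla X|^2\big)+Kr^{-1/2}\Xi,
\]
where $m_1:=\phi_0|p|s'/s$, $m_2:=\varrho^{-3/2}k|p|/s$ and $m_3:=1-|p|k'/k$. By~\eqref{eq:asym}, $k|p|/s\approx|p|^{-11/2}$. Hence $m_1\approx m_2\approx1$ and $|m_3|\le C$. Furthermore,
\[
 |\partial_t\log\varrho|\le2\varrho^{-1/2},\qquad|\Delta\log\varrho|\le C\varrho^{-2},\qquad\partial_t\Phi(y)=2l^{-1/2}\omega(y),\qquad\Delta\Phi(y)=\frac{\omega'(y)}{rl}.
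\]
Consequently, $r^{1/2}h/s=I_0+\Lambda I_1+K\Xi$, where $|I_0|\le C$ and
\[
 I_1:=-2m_1y^{1/2}\omega(y)+m_2y^{-1/2}(1+y^2)^{3/4}\omega'(y).
\]
For $y<\delta$, the first term is $O(\delta^2)$ and the second is at least $\frac32m_2$. For $\delta<y<1/(2\delta)$, both terms are $O(\delta^{3/2})$. For $y>1/(2\delta)$, the second term is $O(\delta^{1/2})$, while the first is non-negative and equals $2m_1$ once $y>1/\delta$. Thus $I_1$ is bounded, and there are $c_2,C_2>0$ with
\[
 r^{1/2}h/s\ge-C_2+c_2\Lambda\,\bm1_{\{y\notin[\delta,1/\delta]\}}+K\Xi.
\]
We choose $K:=4C_2$, $\Lambda:=5C_2/c_2$ and $\delta:=\min(\frac14,\Lambda^{-2})$. Then we take $\lambda/\mu$ so large that $\epsilon\log(1/\delta)\le\pi/12$. This gives $0\le h\le Cr^{-1/2}$ for $r<1$.

\textit{The data.} For $r\ge1$, $h$ and $p$ are bounded. Hence $h_+:=\max(h,0)$ and $h_-:=\max(-h,0)/s$ satisfy (A6); near the junction, fluid is only injected. The function $\chi$ is radial, Lipschitz continuous in space and zero for $r\ge2$, and $\Delta\chi(t)\in L^2(\Omega)$ for $t<1$. This gives~\eqref{eq:wp} and (A7). Near the origin, $s|p|\approx\varrho^{6/11}$, so $|\nabla\Pi|\le C\varrho^{-5/11}$ and $|\partial_t\Pi|\le C$. Thus $\Pi\in L^\infty(0,1;W^{1,4}(\Omega))\cap W^{1,\infty}(0,1;L^2(\Omega))$. Finally, let $\bff:=-\DIV\bsig$, and let $\bsig_{\mathrm N}:=\bsig\bn$ on $(0,3)\times\{0\}$. The contributions of $\bsig_{\mathrm e}(\bu)$ to these loads are smooth in space and supported in $1\le r\le2$. So the loads satisfy (A6), and $(\bu,p)$ is a weak solution.
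\end{proof}

\subsection{Uniqueness in the non-degenerate case}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Define $A$ and $\theta_f$ as in Step 1. Since the divergence is onto, $A$ is coercive. Since $a(\bv,\bv)\ge K_{\mathrm{dr}}\|\DIV\bv\|^2$, we have $K_{\mathrm{dr}}\|A\psi\|^2\le\alpha^2\ip{A\psi}\psi$. For two weak solutions, let $\theta_i:=\alpha\DIV\bu_i=A\Pi_i+\theta_f$. Inverting $A$ and $\hat\Pi$ shows that $\chi_i\in H^1(0,T;L^2(\Omega))$ and $\chi_1(0)=\chi_2(0)$.

Let $\delta$ again denote differences. Put $\tilde s:=\int_0^1\hat s(\chi_2+\sigma\delta\chi)\,d\sigma$ and $Z:=\delta b+\tilde s\,\delta\theta$. By~\eqref{eq:nd} and the Cauchy-Schwarz inequality,
\[
 \alpha^2|\tilde s\,\delta\chi-\delta\Pi|^2=\alpha^2\Big|\int_{\chi_2}^{\chi_1}(\hat s-\hat\Pi')\Big|^2\le4(1-c_\star)K_{\mathrm{dr}}\,\delta b\,\delta\chi.
\]
Young's inequality then gives
\[
 \ip Z{\delta\chi}=\ip{\delta b}{\delta\chi}+\ip{A\delta\Pi}{\delta\Pi}+\ip{A\delta\Pi}{\tilde s\,\delta\chi-\delta\Pi}\ge c_\star\ip{A\delta\Pi}{\delta\Pi}\ge c\|\delta\chi\|^2.
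\]
The difference of the flow equations is
\[
 \partial_tZ+L\,\delta\chi=\partial_t\tilde s\,\delta\theta+(\tilde s-s_1)\partial_t\theta_1-(\tilde s-s_2)\partial_t\theta_2.
\]
The $L^1(\Omega)$ norm of the right-hand side is at most $g(t)\|\delta\chi\|$, for some $g\in L^2(0,T)$.

We have $Z\in C([0,T];L^2(\Omega))\cap H^1(0,T;L^1(\Omega))$ and $Z(0)=0$. By Lemma~\ref{lit:stamp}, $\psi:=L^{-1}Z$ is continuous in time with values in $L^\infty(\Omega)$. Let $\mathcal E:=\ip Z\psi\ge c\|\nabla\psi\|^2$. The identity $\mathcal E(t)-\mathcal E(t')=\ip{Z(t)-Z(t')}{\psi(t)+\psi(t')}$ shows that $\mathcal E$ is absolutely continuous, with $\mathcal E'=2\int_\Omega\psi\,\partial_tZ$. Therefore
\[
 \tfrac12\mathcal E'+c\|\delta\chi\|^2\le g\|\delta\chi\|\|\psi\|_\infty,\qquad\text{so}\qquad\mathcal E'\le Cg^2\|\psi\|_\infty^2.
\]
We conclude by Yudovich's argument~\cite{Yudovich}. In the plane, $\|\psi\|_q\le C\sqrt q\,\|\nabla\psi\|$ for $q\ge2$. Lemma~\ref{lit:stamp} with $j=e\|\psi\|_q$ and Chebyshev's inequality give $\|\psi\|_\infty\le C\sqrt{q\mathcal E}+Ce^{-q/6}$. For $\mathcal E>0$, we take $q=2+3|\log\mathcal E|$ and obtain $\mathcal E'\le Cg^2\mathcal E(1+|\log\mathcal E|)$. By Osgood's lemma, $\mathcal E=0$. Hence $\delta\chi=0$ and $\delta\bu=\bm0$.
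\end{proof}

\appendix

\section{Verification of the assumptions}\label{app:laws}

Let $n:=n_{\mathrm{vG}}>1$, $\alpha_{\mathrm{vG}}>0$ and $x:=\alpha_{\mathrm{vG}}\max(-p,0)$. The van Genuchten--Mualem laws~\cite{vG,Mualem} can be written as
\begin{equation}\label{eq:vg}
 s=(1+x^n)^{-(n-1)/n},\qquad k=\sqrt s\,\big(1-x^{n-1}s\big)^2.
\end{equation}

\subsection{Checking (A1)}
The quotient $s'/s=\alpha_{\mathrm{vG}}(n-1)x^{n-1}/(1+x^n)$ is non-negative, continuous and bounded. The function $k$ is continuous and positive, and it is $C^1$ if $n>2$. So (A1) holds for all $n>1$ without gravity, and for $n>2$ with gravity.

\subsection{Checking (A2)}
Each of $s$, $s'$ and $k$ is a power of $x$ times a smooth positive function of $x^{-n}\in[0,\infty)$. For $x$ bounded away from zero, this gives
\begin{equation}\label{eq:asym}
 s\approx x^{1-n},\qquad s'\approx x^{-n},\qquad k\approx x^{-(5n-1)/2},\qquad|p\,k'|\le Ck.
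\end{equation}
Hence $D\le k/(\phi_0s')\le Cx^{-(3n-1)/2}$ for $x\ge1$. For bounded $x$, both $k$ and $B'=\phi_0s'+c_{\mathrm w}\phi_0s+(\frac1N+a_0)s^2$ lie between positive constants. So $D$ is bounded. If $|G(p)-G(p')|\le1$, then $|\log s(p)-\log s(p')|\le1/\phi_0$. The corresponding values of $1+x$ are then comparable, and by~\eqref{eq:asym} so are those of $k$, $B'$ and $D$. Thus (A2) holds for all $n>1$ and all parameters in (A3).

\section{Auxiliary results from the literature}

\begin{lemma}[Elliptic regularity~\cite{ADN,Triebel}]\label{lit:ell}
Let $\Omega$ be smooth and $2\le q<\infty$.
\begin{itemize}
\item[$\mathrm{(a)}$] If $\Delta\Phi=F$ in $\Omega$ and $\partial_n\Phi=0$ on $\Gamma$, then $\|\nabla\Phi\|_{W^{1,q}}\le C\|F\|_q$.
\item[$\mathrm{(b)}$] If $v\in H^1(\Gamma)$ and $\Delta_\Gamma v\in W^{-1/q,q}(\Gamma)$, then $v\in W^{2-1/q,q}(\Gamma)$.
\item[$\mathrm{(c)}$] If $\bu\in H^1(\Omega)^d$, $\DIV\bsig_{\mathrm e}(\bu)\in L^q(\Omega)^d$, $u_n\in W^{2-1/q,q}(\Gamma)$ and $(\bsig_{\mathrm e}(\bu)\bn)_{\mathrm{tan}}\in W^{1-1/q,q}(\Gamma)^d$, then $\bu\in W^{2,q}(\Omega)^d$.
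\end{itemize}
In $\mathrm{(b)}$ and $\mathrm{(c)}$, the norm in the conclusion is bounded by a constant times the sum of the norms in the hypothesis.
\end{lemma}

The complementing condition for (c) holds because a decaying solution of the homogeneous half-space problem has zero elastic energy.

\begin{lemma}[Elliptic maximum estimate~\cite{Stampacchia}]\label{lit:stamp}
Let $\Omega$ be a Lipschitz domain, $d\le3$, and let $\psi\in Q$ satisfy $\ip{L\psi}q=\ip Fq+\ip{\bm F_1}{\nabla q}+\int_\Gamma\tilde wq$ on $Q$. Then $\|\psi\|_\infty\le C(\|F\|+\|\bm F_1\|_4+\|\tilde w\|_{L^\infty(\Gamma)})$. If $\bm F_1=\bm0$ and $\tilde w=0$, then
\[
 \|\psi\|_\infty\le j+C\|F\|\,|\{|\psi|>j\}|^{1/6}\qquad\text{for all }j\ge0.
\]
\end{lemma}

The second bound is Stampacchia's iteration lemma applied to $m(j):=|\{|\psi|>j\}|$, which satisfies $m(j')\le(C\|F\|/(j'-j))^6m(j)^2$ for $j'>j$.

\begin{lemma}[De Giorgi iteration, cf.~{\cite[Ch.~II, \S6]{LSU}}]\label{lit:dg}
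Let $d\le3$ and let $I$ be a bounded interval. Let $y\in L^\infty(I;L^2(\Omega))\cap L^2(I;Q)$ satisfy, for all $j\ge0$,
\[
 \operatorname*{ess\,sup}_I\|(y-j)_+\|^2+\int_I\|\nabla(y-j)_+\|^2\le K^2m(j),\qquad m(j):=\int_I|\{y(t)>j\}|^{1/2}dt.
\]
Then $y\le CK|I|^{1/14}$, where $C$ depends only on $\Omega$ and $\GD$.
\end{lemma}

Indeed, $\|v\|_{14/3}\le C\|v\|^{1/7}\|\nabla v\|^{6/7}$ on $Q$ gives $m(j')\le(CK/(j'-j))^{7/3}m(j)^{7/6}$, and the same iteration lemma applies.

\begin{lemma}[Weak Harnack inequality~\cite{Moser,Trudinger}]\label{lit:harnack}
Let $\Omega$ be smooth, and let $\bbA(x,t)$ be measurable and symmetric with $C_1^{-1}\I\le\bbA\le C_1\I$. There are $K\ge3$ and $\rho_0,C>0$, depending only on $\Omega$ and $C_1$, such that the following holds for $x_0\in\bar\Omega$ and $\rho\le\rho_0$. Let $U\ge0$ be bounded on $\cC_{K\rho}$, with $\nabla U\in L^2(\cC_{K\rho})^d$, and let
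\[
 \int_{\cC_{K\rho}}\big(-U\partial_tq+\bbA\nabla U\cdot\nabla q\big)\ge0\qquad\text{for }0\le q\in C_c^\infty\big(B_{K\rho}(x_0)\times(t_0-K^2\rho^2,t_0)\big).
\]
Then $\rho^{-d-2}\int_{\cC_\rho^-}U\le C\operatorname*{ess\,inf}_{\cC_\rho}U$.
\end{lemma}

The test functions need not vanish on $\Gamma$. Flattening the boundary and reflecting evenly therefore reduces the statement to the interior inequality of the cited works.

\begin{lemma}[Maximal regularity~\cite{deSimon,PS}]\label{lit:mr}
Let $X_1\subset X$ be densely embedded Hilbert spaces and $\mathcal A\in C([0,T];\mathcal L(X_1,X))$. Assume that each $-\mathcal A(t)$, with domain $X_1$, generates an analytic semigroup on $X$. Let $1<r<\infty$, $F\in L^r(0,T;X)$ and $Y_0\in X_1$. Then $Y'+\mathcal AY=F$, $Y(0)=Y_0$, has a unique solution in $W^{1,r}(0,T;X)\cap L^r(0,T;X_1)$, and it depends continuously on $(F,Y_0)$.
\end{lemma}

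\begin{lemma}[Embedding]\label{lit:embed}
If $r>1+d/(2\beta)$, then $W^{1,r}(0,T;L^2(\Omega))\cap L^r(0,T;C^\beta(\bar\Omega))$ embeds into $C^{\beta'}(\bar Q_T)$ for some $\beta'>0$.
\end{lemma}

To see this, let $Y$ have norm one. Its average over a time interval of length $\tau$ containing $t$ has $C^\beta$ norm at most $\tau^{-1/r}$, and $L^2$ distance at most $\tau^{1-1/r}$ from $Y(t)$. With $\tau=\rho^{\beta+d/2}$, the mean oscillation of $Y(t)$ on $\Omega_\rho$ is at most $C\rho^{\beta-(\beta+d/2)/r}$. Campanato's criterion gives H\"older continuity in space, and interpolation gives it in time.

\end{document}
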